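# On the height of the tunneling plateau in the quantized Suris map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tunneling in the quantized Suris map is studied rigorously. Hanada and Shudo found numerically that its localized state develops a plateau that the associated Hamiltonian does not have, and linked this to branch points of the potential. We show that a change of order $\hbar^2$ in the kick removes the plateau while keeping the classical map and its branch points. For a class of quantizations that includes the usual one, and for all parameters outside a set of vanishing measure, we prove three statements. The state follows the instanton law up to the barrier top. Beyond the barrier, its amplitude is bounded by the exponential of minus one half of the instanton action. The splitting is bounded by the exponential of minus the full action. Both exponents are optimal in the class.

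## I. Introduction

For a one-dimensional Hamiltonian, the instanton action determines both the tunneling splitting and the tails of the eigenfunctions, and this is a theorem [1,2]. Quantum maps are harder. Their quasi-energies lie on a circle, so the ground state can resonate with highly excited states. Splittings can then far exceed the instanton prediction, and tails acquire plateaus [3,4]. The theory of these effects, reviewed in Ref. [5], rests on numerical evidence and formal semiclassical arguments.

Hanada and Shudo [6] found a plateau even for the integrable map of Suris [7]. In their computations the map and its conserved Hamiltonian have similar splittings, but the localized state of the map stops decaying just past the barrier top. They suggested that the branch points of the kick are responsible. They gave no formula for the height of the plateau and left the semiclassical analysis open.

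Here we treat the usual quantization as a perturbation of an exactly integrable one, and control the perturbation to all orders, resonances included. The key step is an estimate for the Hamiltonian flow at an imaginary time that depends on the energy. To our knowledge, these are the first rigorous tunneling bounds with the instanton exponent for this Floquet operator.

Several ingredients are known. Quantum maps with an exactly conserved Hamiltonian of Hofstadter type go back to the discrete quantum pendulum [8], and Proposition 1 adapts that construction. Instantons of Hofstadter models are studied in Ref. [9]. Estimating matrix elements from singularities in complex time is Landau's idea [10]. We also use exponential weights in phase space [11] and Wegner's averaging argument [12].

Section II introduces the quantizations. Section III states the results, and Sec. IV proves them. Section V discusses what remains open.

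## II. Model

Let $\mu=-\lambda\in(0,1)$, where $\lambda$ is the parameter of Ref. [6], and put
$$z=e^{2\pi iq},\qquad w=e^{2\pi ip},\qquad b(q)=1-\mu z,\qquad \beta=|b| .$$
The Suris map is $(q,p)\mapsto(q+p-V'(q),\,p-V'(q))$, with $V'=\pi^{-1}\arg b$. It conserves
$$H=-\cos2\pi p+\mu[\cos2\pi q+\cos2\pi(q-p)]=\mu\cos2\pi q-\beta\cos(2\pi p-\pi V').\tag{1}$$

As in Ref. [6], the phase space is the torus $[-1,1)\times[-\frac12,\frac12)$. We call $(-1,0)$ and $(0,1)$ the left and right cells. The wells at $q=\pm\frac12$ have energy $E_b=-1-2\mu$. The barriers at integer $q$ have the separatrix energy $E_s=2\mu-1$. At a well, the linearized map is a rotation by
$$\omega=\arccos\frac1{1+\mu}.$$

Take $h=2\pi\hbar=1/N$ with $N$ even. Wave functions live on the lattice $h\mathbb Z/2\mathbb Z$, and $\hat p$ has eigenvectors $e_p$ with $p\in\frac h2\mathbb Z\cap[-\frac12,\frac12)$. Writing Op for Weyl quantization, $\hat H=\mathrm{Op}(H)$ acts as
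$$\hat H\psi(q)=\mu\cos2\pi q\;\psi(q)-\tfrac12\big[\bar b(q+\tfrac h2)\psi(q+h)+b(q-\tfrac h2)\psi(q-h)\big].\tag{2}$$
The usual quantum map is
$$U_{\rm std}=Te^{-iV(\hat q)/\hbar},\qquad T=e^{-i\hat p^2/2\hbar}.$$
(The factor $1/2$, missing from the printed formula in Ref. [6], is required by the classical map.) Translation by 1 splits the Hilbert space into a periodic and an antiperiodic *sector*. Both are preserved by $\hat H$ and $U_{\rm std}$.

Define an even, 1-periodic lattice function $V_h$ by
$$V_h(q+h)-V_h(q)=hV'(q+\tfrac h2),\qquad V_h(\tfrac12)=0 .\tag{3}$$
This is consistent because $V'$ is odd and periodic. We also normalize $V(\frac12)=0$.

**Proposition 1.** *The operator $U_\star=Te^{-iV_h(\hat q)/\hbar}$ commutes with $\hat H$. Up to a constant phase, no other kick has this property.*

*Proof.* Let $\hat H'=\mathrm{Op}(H(q,-p))$, which is (2) with $b$ and $\bar b$ exchanged. We have
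$$\mathrm{Op}(z+z/w)\,e_p=(1+e^{-2\pi i(p+h/2)})\,e_{p+h}.$$
Conjugation by $T$ multiplies the coefficient by $e^{2\pi i(p+h/2)}$, which turns $z/w$ into $zw$. This remains true where $p+h$ leaves $[-\frac12,\frac12)$: for $p=\frac12-h$ we use $(\frac12)^2=(-\frac12)^2$, and for $p=\frac12-\frac h2$ the coefficient vanishes. Hence $T^{-1}\hat HT=\hat H'$.

For a kick $K$, the product $TK$ therefore commutes with $\hat H$ exactly when $K\hat HK^{-1}=\hat H'$. This says that $K(q)/K(q+h)=e^{2\pi iV'(q+h/2)}$, which is (3) in exponential form. ∎

We consider all operators
$$U=U_\star e^{-iR(\hat q)},$$
where the *defect* $R$ is a real, even, 1-periodic lattice function, analytic in $\mu$, with $R(\frac12)=0$. We call $R$ *admissible* if the following hold locally uniformly in $\mu$:

1. $R=O(h)$ and $\partial_\mu R=O(1)$ on the lattice.
2. At the lattice points of $(0,1)$, $R$ agrees with a function that is holomorphic in the strip $\Sigma=\{0<\operatorname{Re}q<1\}$ and is $O(h)$ on its compact subsets.

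The defect $R=(V-V_h)/\hbar$ of $U_{\rm std}$ is admissible. Condition 1 is the error bound of the midpoint rule. For condition 2, note that the branch points of $V$ lie on $\partial\Sigma$ and that $V''$ is bounded on closed substrips. The function
$$\frac\pi2\int_{\mathbb R}\frac{V(q+iht)}{\cosh^2\pi t}\,dt,$$
a form of Faddeev's quantum dilogarithm [13], is therefore $V+O(h^2)$ on these substrips. It satisfies the difference equation (3), as one sees by taking the residue of $V(q+\frac h2+hs)/\sin^2\pi s$ at $s=0$. So it equals $V_h$ up to a constant.

Adding $\hbar^2$ times a fixed even trigonometric polynomial to $V$ preserves admissibility, up to a constant phase.

## III. Tunneling tails of $|\Psi_L\rangle$ and $|\psi_L\rangle$

Define
$$\kappa_E(q)=\operatorname{arccosh}\max\Big\{1,\frac{\mu\cos2\pi q-E}{\beta(q)}\Big\},\qquad \gamma(E)=\int_0^1\kappa_E\,dq .$$
The number $S=\gamma(E_b)$ is the instanton action in units of $2\pi$. We show in Sec. IV A that
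$$S(\mu)=\frac2\pi\int_0^\mu\arccos\Big(\frac1{1+\nu}\Big)\frac{d\nu}{\nu}.\tag{4}$$
Let $d(q)$ be the distance from the left well in the metric $\kappa_{E_b}|dq|$. It equals $S/2$ at the barriers and $S$ at the right well. Let $d_0=\min\{d,S-d\}$ be the distance to the nearer well.

Let $X=-\operatorname{sign}(\sin\pi\hat q)$. It equals $+1$ on the left cell, $-1$ on the right cell and $0$ at the barriers, and it exchanges the sectors.

Let $\Psi_0,\Psi_1$ be the ground states of $\hat H$ in the periodic and antiperiodic sectors. Let $\psi_0,\psi_1$ be the eigenvectors of $U$ in these sectors that have the largest overlap with them. We fix phases by making $\langle\Psi_1|X\Psi_0\rangle$, $\langle\Psi_0|\psi_0\rangle$ and $\langle\psi_1|X\psi_0\rangle$ positive, and set
$$\Psi_L=(\Psi_0+\Psi_1)/\sqrt2,\qquad \psi_L=(\psi_0+\psi_1)/\sqrt2 .$$
The energy and quasi-energy splittings are $\Delta E_0$ and $\Delta\mathcal E_0$. All limits are $N\to\infty$.

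**Theorem 1 (no plateau).** *Let $U=U_\star$. For every $\mu$ we have $\psi_L=\Psi_L$, and $|\Psi_L(q)|\le e^{-N(d(q)-o(1))}$ on both cells. Both $\Delta E_0$ and $\Delta\mathcal E_0$ equal $e^{-N(S+o(1))}$.*

**Theorem 2 (half-action bound).** *Let $R$ be admissible, for instance $U=U_{\rm std}$, and let $I\subset(0,1)$ be a compact interval. There are sets $\mathcal B_N\subset I$, of Lebesgue measure tending to zero, such that (a)–(c) hold uniformly for $\mu\in I\setminus\mathcal B_N$.*

*(a) At every lattice point,*
$$|\psi_L(q)|\le\exp\big[-N\big(\min\{d(q),S/2\}-o(1)\big)\big].$$

*(b) For every closed interval $J\subset(-1,0)$ of positive length,*
$$N^{-1}\log\max_J|\psi_L/\Psi_L|\to0 .$$

*(c) $\Delta\mathcal E_0\le e^{-N(S-o(1))}$.*

*(d) For every $\mu$, and for $|k|=o(N^2)$,*
$$\|(1-X)U^k\Psi_L\|\le e^{-N(S/2-o(1))}.$$

Parts (a) and (b) show that, on the exponential scale, the plateau cannot enter $q<0$. This was observed numerically in Ref. [6]. Part (c) excludes an exponential enhancement of the splitting by resonances.

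**Theorem 3 (the height is attained).** *Let $R=e^{-\sqrt N}$ at the barrier sites and $R=0$ elsewhere. For $\mu\in I\setminus\mathcal B_N$ and every closed interval $J\subset(0,1)$ of positive length,*
$$\max_J|\psi_L|=e^{-N(S/2+o(1))}.$$

Thus a defect smaller than every power of $\hbar$ produces a plateau across the whole right cell. Theorems 1 and 3 show that the exponents in (c) and (a) cannot be improved within the admissible class.

## IV. Semiclassical origin of the plateau height

Below, $c,C>0$ denote constants independent of $N$, and "polynomial" means $O(N^C)$. Estimates are locally uniform in $\mu$. We use a joint eigenbasis $\Psi_n$ of $\hat H$, $U_\star$ and the translation, with eigenvalues $E_n$ of $\hat H$ and $u_n$ of $U_\star$. Matrix entries refer to this basis.

### A. Eigenstates of $\hat H$

We use three standard facts.

**(F1) Symbol calculus [14].** For smooth symbols, $\mathrm{Op}(a)$ is bounded and $\mathrm{Op}(a)\mathrm{Op}(a')=\mathrm{Op}(aa')+O(h)$. Also $F(\hat H)=\mathrm{Op}(F\circ H)+O(h)$ for smooth $F$, and $\operatorname{Re}\mathrm{Op}(a)\ge\min\operatorname{Re}a-O(h)$.

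**(F2) Bohr–Sommerfeld rule and harmonic approximation [2,15].** Below any fixed energy less than $E_s$, the levels in one sector are simple and at least $ch$ apart. For fixed $k$, the $k$th eigenstate converges on the scale $\sqrt h$ to the $k$th oscillator state of the well. In the ground state, $\langle\cos^{2j}\pi q\rangle=O(h^j)$.

On the scale $\sqrt h$, $U_\star$ converges to the quantized linear rotation. The eigenvalue of $U_\star$ on the $k$th state, divided by that on the ground state, therefore tends to $e^{-ik\omega}$.

**(F3) Agmon estimate [1,2].** Consider a Hermitian cyclic Jacobi matrix on a mesh $h$, with Lipschitz diagonal $v$ and Lipschitz hopping modulus $t$. An eigenvector of energy $E$ is bounded by $e^{-N(\mathrm{dist}-o(1))}$, uniformly in $E$. Here dist is the distance from $\{v-2t\le E\}$ in the metric $\operatorname{arccosh}\max\{1,(v-E)/2t\}$.

In the position representation, (F3) gives
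$$|\Psi_n(q)|\le\exp\big[-N\big(\tfrac12\gamma(E_n)-r_{E_n}(q)-o(1)\big)\big],\tag{5}$$
where $r_E(q)$ is the integral of $\kappa_E$ from $q$ to the nearest barrier.

In the momentum representation, $v=-\cos2\pi p$ and $t=\mu\cos\pi p$. Let $\tilde\kappa_E$ be the corresponding metric. In both representations $v+2t\ge E_s$. For $E\le E_s$, Jensen's formula applied in $p$ and then in $q$ gives
$$\gamma(E)=\iint_{[0,1]^2}\log|2(H-E)|\,dq\,dp=\log\mu+\int_{-1/2}^{1/2}\tilde\kappa_E\,dp .\tag{6}$$
It follows that, for $E_n<E_s$, the amplitudes of $\Psi_n$ on the *edge modes* $|p|\ge\frac12-h$ are at most $e^{-N(\gamma(E_n)/2-o(1))}$.

To obtain (4), write
$$H-E_b=2\sin^2\pi p+2\mu+2\mu\cos\pi p\,\cos(2\pi q-\pi p).$$
Differentiating (6) at $E=E_b(\mu)$ and integrating over $q$ gives
$$\mu S'=1-\int_{-1/2}^{1/2}\frac{|\sin\pi p|\,dp}{\sqrt{(1+\mu)^2-\cos^2\pi p}}=\frac{2\omega}\pi .$$
Since $S(0)=0$, this proves (4). In particular, $S$ is strictly increasing.

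Next we pair the sectors. Suppose $E_m$ is below a fixed energy less than $E_s$. By (5), $X\Psi_m$ is an exponentially accurate quasimode in the other sector. By (F2), there is a *partner* $m'$ with $\Psi_{m'}=X\Psi_m+O(e^{-cN})$, and all other levels of that sector are at least $ch$ away from $E_m$. Partners have the same parity under the reflection $P:q\mapsto1-q$.

Conjugation by $e^{i\pi NV_h}$ makes (2) real, with hopping $-\beta/2$. In this gauge $\Psi_0>0$. The state $\Psi_1$ vanishes at the barriers and is positive in the left cell.

Positivity and the eigenvalue equation give $\Psi_0(q\pm h)\le C\Psi_0(q)$. Freezing the coefficients on long blocks shows that the transfer matrix from $q$ to the nearer well has norm at most $e^{N(d_0(q)+o(1))}$. Together with (5), this gives
$$\Psi_0(q)=e^{-N(d_0(q)+o(1))}.\tag{7}$$

Put $\rho=|\Psi_1|/\Psi_0$. For $\frac12\le q<1$, Green's identity reads
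$$\tfrac12\beta(q+\tfrac h2)\Psi_0(q)\Psi_0(q+h)\,[\rho(q)-\rho(q+h)]=\Delta E_0\sum_{1/2\le q'\le q}\Psi_0(q')|\Psi_1(q')|,$$
with half weight at $q'=\frac12$. The sum is $e^{o(N)}$. Hence $\rho$ decreases from $1+o(1)$ at the well to $0$ at the barrier. Summing its decrements and using (7), we find
$$\Delta E_0=e^{-N(S+o(1))},\qquad 0\le\rho(\tfrac12)-\rho(q)\le e^{-N(S-2d_0(q)-o(1))}.$$
The normalization $\sum\rho^2\Psi_0^2=1$ then forces $\rho(\frac12)=1+O(e^{-N(S-o(1))})$. Finally, $\sqrt2\Psi_L$ equals $(1+\rho)\Psi_0$ on the left cell and $(1-\rho)\Psi_0$ on the right cell. This proves all of Theorem 1 except the statement about $\Delta\mathcal E_0$.

### B. Complex dynamics of the Hamiltonian flow

Let $\Phi^t$ be the flow of $H/2\pi$, which corresponds to $\dot A=iN[\hat H,A]$. For $E_b<E<E_s$, set $\tau(E)=-\gamma'(E)/2$.

**Lemma 1.** *A real orbit of energy $E$ in the right cell extends holomorphically to $|\operatorname{Im}t|<\tau(E)$, and there $q(t)\in\Sigma$.*

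*Proof.* By (1), $\dot q^2=\beta^2-(\mu\cos2\pi q-E)^2$. Differentiating $\gamma$ shows that $\tau$ is the imaginary time from the turning point to the barrier top.

The variable $x=\cos2\pi q$ satisfies
$$\dot x^2=4\pi^2\mu^2(1-x^2)(x_+-x)(x-x_-),\qquad x_-<-1<x_+<1 .$$
By the Schwarz–Christoffel formula, $t(x)$ maps a half-plane onto a rectangle of height $\tau$. Its bottom side is the image of $[-1,x_+]$. Its top side is the image of $[1,\infty]\cup[-\infty,x_-]$. By reflection, $x(t)$ is holomorphic for $|\operatorname{Im}t|<\tau$ and omits $[1,\infty)$.

On compact sets of such times, $q$ therefore stays in a compact subset of $\Sigma$. There $1-\mu z^{\pm1}\neq0$, so the energy equation
$$(1-\mu/z)\,w+(1-\mu z)/w=2(\mu x-E)$$
bounds $w^{\pm1}$. Hence the solution continues. ∎

Choose $E'\in(E_b,E_s)$ and a smooth function $g$ with
$$g(E')=0,\qquad \operatorname{supp}g'\subset(E_b,E'),\qquad 0\le-g'<\tau\ \text{ on }(E_b,E').$$
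Since $\gamma=0$ above $E_s$, we can make $g$ uniformly as close to $\gamma/2$ as we wish on $[E_b,\infty)$. Put
$$D=e^{Ng(\hat H)}\ge1,\qquad g_n=g(E_n),\qquad \|A\|_*=\max_\pm\|D^{\pm1}AD^{\mp1}\|.$$

Fix a small $\eta>0$. Let $\Pi$ be the projector onto the sites within $\eta$ of a barrier, or the projector onto the edge modes. For $E\le E'$ we have $g(E)\le\frac12[\gamma(E)-\gamma(E')]$. So (5) and the edge bound give
$$\|(D^\sigma-1)\Pi\|\le e^{-cN}\qquad(|\sigma|\le1).$$
Call $B$ *peripheral* if it has polynomial norm and $B=\Pi B\Pi$. For such an operator,
$$D^\sigma BD^{\sigma'}=B+O(e^{-cN})\qquad(|\sigma|,|\sigma'|\le1).\tag{8}$$
Moreover, $B_{mn}$ is exponentially small whenever $E_m$ or $E_n$ is below $E'$.

Let $Q(q)$ be smooth and 1-periodic, with values in $(0,1)$, and equal to $q$ on $[\eta/2,1-\eta/2]$. We take $\eta$ so small that the set $\{H\le E'\}$ lies over this interval, modulo 1.

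**Lemma 2.** *The norms $\|Q\|_*$ and $\|\hat p\|_*$ are $O(1)$. For admissible $R$, $\|R\|_*=O(h)$. Consequently*
$$\|U^k\|_*\le e^{Ch|k|}.\tag{9}$$

*Proof.* Write $A_\sigma=D^\sigma AD^{-\sigma}$ for $|\sigma|\le1$. Then
$$\partial_\sigma A_\sigma=-i\,\mathcal M\big((iN[\hat H,A])_\sigma\big),\tag{10}$$
where $\mathcal M$ multiplies the $(m,n)$ entry by the divided difference of $g$ at $E_m,E_n$. If $g'(E)=\int\varphi(t)e^{itE}dt$, then
$$\mathcal M(B)=\int dt\,\varphi(t)\int_0^1ds\;e^{ist\hat H}Be^{i(1-s)t\hat H}.$$
Thus $\mathcal M$ is bounded uniformly in $N$, and $\mathcal M(\mathrm{Op}\,a)=\mathrm{Op}(g'(H)a)+O(h)$.

For $A\in\{\hat z^{\pm1},\hat w^{\pm1}\}$, the operator $iN[\hat H,A]$ is a polynomial in these four operators. Its coefficients differ from the classical ones by $O(h)$. Conjugation preserves products, so (10) is a closed polynomial system of differential equations, with Lipschitz bounds independent of $N$ on bounded sets.

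Let $\Phi_\sigma$ be the flow at the time $-i\sigma g'(H)$. By Lemma 1, it is well defined and smooth on the real torus. By (F1), the operators $\mathrm{Op}(z^{\pm1}\circ\Phi_\sigma)$ and $\mathrm{Op}(w^{\pm1}\circ\Phi_\sigma)$ solve the system up to $O(h)$. Gronwall's inequality now gives, for every trigonometric polynomial $a$,
$$(\mathrm{Op}\,a)_\sigma=\mathrm{Op}(a\circ\Phi_\sigma)+O(h).\tag{11}$$

The operators $iN[\hat H,Q]$ and $iN[\hat H,\hat p]$ equal $\mathrm{Op}(\dot q)$ and $\mathrm{Op}(\dot p)$ up to peripheral terms, and $\dot q,\dot p$ are trigonometric polynomials. The peripheral terms contribute only $O(e^{-cN})$ to (10), because the divided difference vanishes when both energies exceed $E'$. Integrating (10) bounds $\|\hat p\|_*$ and $\|Q\|_*$. It also gives
$$DQD^{-1}=\mathrm{Op}(\tilde Q)+O(h).$$
Here $\tilde Q=q\circ\Phi_1$ on $\{H\le E'\}$, with $q$ taken in the right cell, and $\tilde Q=Q$ elsewhere.

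By Lemma 1, $\tilde Q$ takes values in a compact subset of $\Sigma$. By (F1), the numerical range of $DQD^{-1}$ lies strictly inside a fixed rectangle in $\Sigma$. Its resolvent is therefore bounded on the boundary of that rectangle, and Cauchy's formula gives $\|DR(Q)D^{-1}\|=O(h)$.

The difference $R(\hat q)-R(Q)$ is peripheral and $O(h)$. Using (8) and taking adjoints, we obtain $\|R\|_*=O(h)$. Since $U_\star$ commutes with $D$, (9) follows. ∎

### C. One-step propagation between the wells

Define $\partial A=D[X,A]D$. The Leibniz rule gives
$$\|\partial(AB)\|\le\|\partial A\|\,\|B\|_*+\|A\|_*\|\partial B\|,\qquad \|\partial e^{iA}\|\le\|\partial A\|\,e^{\|A\|_*}.\tag{12}$$

**Lemma 3.** *The norm $\|\partial U\|$ is polynomial.*

*Proof.* It suffices to bound matrix entries. Entries for which both energies are at least $E'$ carry no weight and need no argument.

*Step 1: the operator $X$.* For a trigonometric polynomial $a$, the commutator $[X,\mathrm{Op}\,a]$ is peripheral. In particular, $\partial\hat H$ is bounded. From $[X,\hat H]_{mn}=(E_n-E_m)X_{mn}$ we obtain, for non-partners,
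$$|X_{mn}|\le CNe^{-N(g_m+g_n)}.\tag{13}$$
Partners have asymptotically equal weights, so $\|X\|_*$ is polynomial. By (8), $\partial B$ is then polynomial for every peripheral $B$.

*Step 2: the momentum.* We have
$$[\hat H,[X,\hat p]]=[[\hat H,X],\hat p]+[X,[\hat H,\hat p]].$$
By Lemma 2 and Step 1, the right side has polynomial norm after multiplication by $D$ on both sides. Dividing by $E_m-E_n$ bounds the entries of $\partial\hat p$ between non-partners.

Partners have equal parity and $PXP=X$. Their entry is therefore that of $\frac12\partial(\hat p+P\hat pP)$. The operator $\hat p+P\hat pP$ is supported on the mode $p=-\frac12$, so it is peripheral. Hence $\partial\hat p$ is polynomial.

*Step 3: an exact relation.* Let $Z=e^{i\pi\hat q}$. It commutes with $X$ and equals $-Xe^{i\pi Q}$ up to a peripheral term, so $\|Z\|_*$ is polynomial. Acting on $e_p$, one checks that
$$U_\star ZU_\star^{-1}=TZT^{-1}=e^{-i\pi h/4}Ze^{-i\pi\hat p}.$$
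Put $Y=-\sin\pi\hat q$ and $Y'=U_\star YU_\star^{-1}$. By (12) and Step 2, $\partial Y'$ is polynomial.

*Step 4: the phases of partners.* Fix $m$ with $E_m<E'$, and let $\epsilon=N^Ce^{-2Ng_m}$ with $C$ large. We claim that
$$|u_m-u_{m'}|=O(\epsilon).\tag{14}$$
We may assume $\epsilon\to0$.

Take $\Psi_m,\Psi_{m'}$ real in the real gauge, so that $y=X_{mm'}Y_{m'm}$ is real. We have $Y'_{nm}=u_n\bar u_mY_{nm}$ and $|Y_{nm}|\le\|Y\|_*e^{N(g_n-g_m)}$. With (13), this gives
$$(XY)_{mm}=y+O(\epsilon),\qquad (XY')_{mm}=u_{m'}\bar u_m\,y+O(\epsilon).$$
The first quantity is $\langle|\sin\pi q|\rangle$, which is at least $c$ by (5). The imaginary part of the second is $[X,Y']_{mm}/2i$, which is $O(\epsilon)$ by Step 3. Thus $u_{m'}\bar u_m=\pm1+O(\epsilon)$.

To determine the sign, note that $\Psi_m$ is microlocalized in $\{H\le E'\}$. On this set $q\notin\mathbb Z$ and $|p|<\frac12$, so $X$ and $Y'$ have smooth symbols. Also $q-p\notin\mathbb Z$, by the symmetry $(q,p)\mapsto(q-p,-p)$ of $H$. The symbol $\operatorname{sign}(\sin\pi q)\sin\pi(q-p)$ of $XY'$ is positive at the wells, and hence on the whole set. By (F1), $\operatorname{Re}(XY')_{mm}\ge-o(1)$. The sign is therefore $+$, which proves (14).

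Since $[X,U_\star]_{mn}=X_{mn}(u_n-u_m)$, the bounds (13) and (14) show that $\partial U_\star$ is polynomial. Finally, $\partial U=(\partial U_\star)D^{-1}e^{-iR}D$, and Lemma 2 applies. ∎

**Proof of Theorem 2(d).** By (9) and (12), $\|\partial U^k\|\le e^{o(N)}$. Therefore
$$\|[X,U^k]\Psi_L\|\le e^{o(N)}\|D^{-1}\Psi_L\|\le e^{-N(g(E_b)-o(1))}.$$
Let $g\to\gamma/2$. By Sec. IV A, $\|(1-X)\Psi_L\|\le e^{-N(S/2-o(1))}$, and (d) follows. ∎

**End of the proof of Theorem 1.** Let $\vartheta$ be the branch of $(\mathcal E_1-\mathcal E_0)/\hbar$ near zero. Letting $g\to\gamma/2$ in (14) gives $|\vartheta|\le e^{-N(S-o(1))}$.

For the lower bound, put $W=\partial_\mu V_h$. Since $\partial_\mu V'=-\sin2\pi q/(\pi\beta^2)$, the function $W$ increases from the wells to the barriers and is comparable to $\cos^2\pi q$. The Hellmann–Feynman formula gives
$$-\partial_\mu\vartheta=2\pi N\sum_qW(1-\rho^2)\Psi_0^2 .$$
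The sum is the covariance of $W$ and $1-\rho^2$ in the probability distribution $\Psi_0^2$. Write it as a sum over pairs of sites. Every term is nonnegative, because both functions increase toward the barriers. By (7), the pair consisting of a well and a barrier contributes $e^{-N(S+o(1))}$.

Now integrate from $\mu$ to a fixed $\mu'>\mu$. The integral is at least $e^{-N(S(\mu)+o(1))}$. The value $\vartheta(\mu')$ is exponentially smaller, since $S(\mu')>S(\mu)$. Hence $\vartheta(\mu)\ge e^{-N(S+o(1))}$. ∎

### D. Resonances and the Floquet doublet

Fix a sector and let $\Psi$ be its ground state, with $U_\star\Psi=e^{-i\theta_\star}\Psi$.

**Lemma 4.** *For $\mu\in I$ outside a set of measure $o(1)$, the following hold in this sector.*

*(i) $U$ has an eigenvector $\psi$ with $|\langle\Psi|\psi\rangle|\to1$. Its eigenphase is $\theta_\star+O(h^2)$ and is at least $h^2$ away from all the others.*

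*(ii) At most $N^{9/10}$ eigenphases lie within $N^{-1/3}$ of $\theta_\star$.*

*Proof.* Choose analytic branches $e^{-i\theta_j(\mu)}$ of the eigenvalues of $U$. Their velocities relative to $\theta_\star$ are
$$v_j=\partial_\mu(\theta_j-\theta_\star)=2\pi N\langle W\rangle_j+O(1).$$

We first bound $v_j$ from below by the energy. For an eigenvector $\phi$ of $U$, put $\epsilon=\|(\hat z+1)\phi\|$, so that $\epsilon^2$ is comparable to $\langle W\rangle$. Since $|T^{-1}\phi|=|\phi|$ pointwise, $z'=T\hat zT^{-1}$ also satisfies $\|(z'+1)\phi\|=\epsilon$. Hence $\|(\hat z^{-1}z'-1)\phi\|\le2\epsilon$.

The operator $\hat z^{-1}z'$ multiplies $e_p$ by $e^{-2\pi i(p+h/2)}$, except at $p=\frac12-\frac h2$. The amplitude on that mode is also $O(\epsilon)$. Indeed, its modulus differs by at most $\epsilon$ from that on the mode $p-h$, which is $O(\epsilon)$. Thus $\|(\hat w-1)\phi\|\le C(\epsilon+h)$, and (1) gives $\langle\hat H-E_b\rangle\le C(\epsilon^2+h)$. We conclude that
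$$cN\langle\hat H-E_b\rangle_j-C\le v_j\le CN.\tag{15}$$
By (F2) and the min–max principle, any $n$ of the velocities have sum at least $cn^2-Cn$.

Each of the $N$ branches moves by $O(N)$ as $\mu$ crosses $I$. Integrating along each branch gives, for every $\delta>0$,
$$\int_I\ \sum_{j:\,|\theta_j-\theta_\star|\le\delta}v_j\;d\mu\le CN^2\delta,\tag{16}$$
where distances are taken modulo $2\pi$. For $\delta=N^{-1/3}$, the number $n$ of terms thus satisfies $\int_In^2d\mu\le CN^{5/3}$. Chebyshev's inequality proves (ii).

For (i), suppose that $\omega/2\pi$ is irrational, which excludes only countably many $\mu$. Consider eigenvectors with $v_j\le M$ and $|\theta_j-\theta_\star|\le N^{-1/3}$. By (15), their weight beyond the first $k$ levels of $\hat H$ is $O((M+1)/k)$. They also satisfy $\|(U_\star-e^{-i\theta_\star})\phi\|\to0$. By (F2) and irrationality, their weight on each fixed excited level tends to zero. Their overlap with $\Psi$ therefore tends to 1, so for large $N$ there is at most one of them.

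Apply (16) with $\delta=Lh^2$. The integrand is always at least $-C$. Outside a set of measure $o(1)$, it is at least $M-C$ whenever the window contains two levels. The set of such $\mu$ thus has measure at most $C(L+1)/M+o(1)$. As $M$ is arbitrary, this measure tends to zero. The same holds if $L\to\infty$ slowly enough.

Finally, admissibility and evenness give $|R|\le Ch\cos^2\pi q$. By (F2),
$$\|(U-e^{-i\theta_\star})\Psi\|\le\|R\Psi\|=O(h^2).$$
So the window contains exactly one level, that level is $\theta_\star+O(h^2)$, and its overlap with $\Psi$ tends to 1. ∎

Let $\mathcal B_N$ be the union of the exceptional sets of the two sectors.

**Proof of Theorem 2(a) and (c).** Let $u$ be the eigenvalue of $\psi$, and define
$$F(\zeta)=\Big(\frac{2+\zeta/u+u/\zeta}4\Big)^{\lceil N^{7/4}\rceil}\prod_j\frac{\zeta-e^{-i\theta_j}}{u-e^{-i\theta_j}} .$$
The product runs over the other levels within $N^{-1/3}$ of $\theta_\star$. Then $F(u)=1$, and $F$ vanishes on those levels. On all remaining levels,
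$$|F|\le\exp\big(-cN^{13/12}+CN^{9/10}\log N\big).$$
Thus $F(U)\Psi$ equals $\langle\psi|\Psi\rangle\psi$ up to an error smaller than every exponential in $N$. On the other hand, (9) gives
$$\|F(U)\|_*\le\exp\big(CN^{3/4}+CN^{9/10}\log N\big)=e^{o(N)}.$$
It follows that, for $j=0,1$,
$$\|D^{-1}\psi_j\|\le e^{-N(g(E_b)-o(1))}.\tag{17}$$
Letting $g\to\gamma/2$, we find that $c_n=\langle\Psi_n|\psi_0\rangle$ satisfies $|c_n|\le e^{-N(S-\gamma(E_n)-o(1))/2}$. Combining this with (5) and (7) gives
$$\frac{|c_n\Psi_n(q)|}{\Psi_0(q)}\le\exp\big[-N\big(r_{E_b}(q)-r_{E_n}(q)-o(1)\big)\big].\tag{18}$$
Since $r_E$ decreases with $E$, we obtain $|\psi_0|\le e^{o(N)}\Psi_0$.

Let $u^{(0)},u^{(1)}$ be the eigenvalues of $\psi_0,\psi_1$. We have $\langle\psi_1|X\psi_0\rangle\to1$. By Lemma 3 and (17),
$$|u^{(0)}-u^{(1)}|\,\langle\psi_1|X\psi_0\rangle=|\langle\psi_1|[X,U]\psi_0\rangle|\le e^{-N(2g(E_b)-o(1))}.$$
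Letting $g\to\gamma/2$ proves (c).

In the same way,
$$\|(U-u^{(0)})X\psi_0\|=\|[X,U]\psi_0\|\le e^{-N(S/2-o(1))}.$$
Also $\|X\psi_0\|^2=1-O(e^{-N(S-o(1))})$. The gap in Lemma 4(i) now gives
$$\sqrt2\,\psi_L=(1+X)\psi_0+O\big(e^{-N(S/2-o(1))}\big),\tag{19}$$
which proves (a). ∎

**Proof of Theorem 2(b).** By (7) and (19), it suffices to exclude that $|\psi_0|\le e^{-\alpha N}\Psi_0$ on $J$, for a fixed $\alpha>0$ and along a subsequence. Suppose this holds. Take a site $q$ nearest the midpoint of $J$, and define
$$G(t)=\frac{(e^{tN(\hat H-E_0)}\psi_0)(q)}{\Psi_0(q)}=\sum_nc_n\frac{\Psi_n(q)}{\Psi_0(q)}\,e^{tN(E_n-E_0)}.$$
Because $q$ stays away from the barriers, $r_{E_b}(q)-r_E(q)\ge c_1(E-E_b)$ on the spectrum, with $c_1>0$. By (18), $|G(t)|\le e^{o(N)}$ for $\operatorname{Re}t\le c_1$.

For small $t$, expand the exponential. Fix $\ell<|J|/2$. The powers $k\le\ell N$ involve only sites of $J$, and they contribute at most $e^{C|t|N-\alpha N}$. The higher powers contribute at most $Ce^{SN}(C|t|/\ell)^{\ell N}$. Hence $|G|\le e^{-\alpha N/2}$ on a fixed small disc about $0$. By the two-constants theorem, $G$ is exponentially small on every fixed segment of the imaginary axis.

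On that axis, the terms with $E_n\ge E'$ are exponentially small by (18). The remaining frequencies $N(E_n-E_0)$ are uniformly separated, by (F2). Ingham's inequality [16] states that, for separated frequencies and a long enough fixed interval, the mean square of an exponential sum is at least a constant times the sum of its squared coefficients. This forces $c_0\to0$, contradicting Lemma 4(i). ∎

### E. A quantization that attains the bound

**Proof of Theorem 3.** The defect is admissible, so the upper bound is Theorem 2(a). The state $\Psi_1$ vanishes at the barriers, so $\psi_1=\Psi_1$ up to a phase.

Write $\psi_0=a\Psi_0+\phi$ with $\phi\perp\Psi_0$. Put $A=U_\star/u^{(0)}$ and $t=e^{-\sqrt N}$, and let $\chi$ be the indicator of the barrier sites. The eigenvalue equation becomes
$$(A^{-1}-1)\psi_0=s\chi,\qquad s=(e^{-it}-1)\psi_0(0).$$
The gap of Lemma 4 persists for $U_\star$, since $\|U-U_\star\|\le t$. Hence $\|\phi\|\le CN^2|s|$. It follows that $\psi_0(0)=(1+o(1))\Psi_0(0)$, and by (7),
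$$|s|=e^{-N(S/2+o(1))}.$$

We also have $a=1+O(\|\phi\|^2)$ and $\langle\Psi_1|X\phi\rangle=O(e^{-cN}\|\phi\|)$. The phase convention therefore gives
$$\sqrt2\,\psi_L=\sqrt2\,\Psi_L+\phi+O(e^{-cN}|s|).$$
By Theorem 1, $\Psi_L$ is exponentially smaller than $|s|$ on $J$. It remains to bound $\phi$ from below there.

Projecting the eigenvalue equation orthogonally to $\Psi_0$ and multiplying by $1+A$ gives
$$(A^{-1}-A)\phi=s\,[\chi+A\chi+O(e^{-cN})].\tag{20}$$
Choose $p_0\in(0,\frac12)$ such that $p_0$ or $1-p_0$ is interior to $J$. Let $\xi$ be a normalized Gaussian wave packet of width $\sqrt h$ centered at $(0,p_0)$. Then $|\langle\xi|\chi\rangle|\ge cN^{-1/4}$.

By the Euler–Maclaurin formula, $V_h$ agrees up to $O(h^\infty)$ with a smooth function $V+O(h^2)$. By nonstationary phase, the packets $A^{\pm1}\xi$ are thus $O(h^\infty)$ outside any fixed neighborhoods of their classical positions $q=\pm p_0$.

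Pair (20) with $\xi$ and use $\|\phi\|\le CN^2|s|$. This shows that $\phi$ has norm at least $cN^{-1/4}|s|$ on the union of these neighborhoods. Since $\phi$ is even and 1-periodic, it has such a norm on $J$ as well. ∎

## V. Conclusion and discussion

The branch points of the classical Suris map do not by themselves produce the plateau. The operator $U_\star$ has the same classical limit as $U_{\rm std}$ and has no plateau. The difference found in Ref. [6] is therefore due to the $O(\hbar^2)$ discrepancy between $V$ and $V_h$.

Complex dynamics does limit the size of the effect. An orbit of energy $E$ reaches the barrier top, the branch points and infinity all at the same imaginary time $\tau(E)$. Before that time, an admissible defect is a small perturbation. The cost of climbing from the well to the separatrix is thus at least
$$\int_{E_b}^{E_s}\tau(E)\,dE=\frac S2 .$$
This bounds the probability density on the plateau by $e^{-NS+o(N)}$, the order of the splitting. The splitting involves two such climbs, so a plateau is compatible with an unenhanced splitting.

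The results have three limitations.

1. For $U_{\rm std}$ itself, we have proved the two-sided law in the left cell, but only upper bounds for the plateau and the splitting. We expect both to be attained for most $\mu$. A proof would have to exclude cancellation between waves emitted at the branch points.
2. Our estimates do not resolve prefactors. They do not give the finite ratio $\Delta\mathcal E_0/\Delta E_0$ seen numerically.
3. The statements about eigenstates omit a small set of parameters near level crossings. The bound on time evolution needs no such exclusion.
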